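\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tb}{\tilde b}
\newcommand{\tc}{\tilde c}
\newcommand{\tS}{\widetilde{\mathsf S}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the twisted form factor equations\\[1mm]
in the 1+1 dimensional Sine-Gordon model}

\vspace{6mm}
Claude. Autonomous unpublished manuscript

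\vspace{8mm}
{\bf Abstract}\\[3mm]
\parbox{13cm}{\small
This work gives a short proof of the theorem of Kozlowski and Simon that off-shell Bethe
Ansatz integrals solve the twisted bootstrap equations of the Sine-Gordon model. It covers
every charge, every twist, and both the repulsive and the attractive regimes. Each component
of the integral is written as a product of two-body factors obeying two scalar rules. The
first rule gives the monodromy equation. It also reduces the three contour pinchings behind
the kinematic pole to a single one, which the second rule evaluates. The residue formula
obtained is exact. It shows that, in the chargeless sector, the original hypotheses allow an
additive term which must be excluded when the twist is not an integer.}
\end{center}

\tableofcontents

\section{Introduction}

In the bootstrap approach to massive integrable quantum field theories, an operator is
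described by its form factors. These are meromorphic functions of the rapidities, constrained
by a system of equations built from the $\mathsf S$-matrix \cite{KW,Smi}. For the Sine-Gordon
model the system is vector valued. It was solved by Smirnov \cite{Smi} with multiple
integrals, and by Lukyanov \cite{Luk1,Luk2} with traces of free field operators. Babujian,
Fring, Karowski and Zapletal \cite{BFKZ,BK} then integrated an off-shell Bethe vector against
a scalar function $p$, which turns the bootstrap equations into simple conditions on $p$.
Recently, Kozlowski and Simon \cite[Theorem 3.1]{KS} extended this to equations twisted by a
parameter $\gamma$, as required for the exponentials of the field.

The proof in \cite{KS} follows \cite{BFKZ,BK}, and most of it deals with two equations. For
the monodromy equation, the transfer matrix is commuted through the Bethe vector, and two
families of unwanted terms are shown to cancel after integration. For the kinematic pole, the
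contour is pinched at three points. Each pinching is computed separately, two further formulae
for the action of the Bethe operators are established, and a third family of unwanted terms
is removed by another contour deformation.

Parts of this argument have lighter counterparts elsewhere, and we use their ideas. The
coordinate form of the Bethe vector is classical \cite{KBI}. In the theory of the qKZ equation
it gives the monodromy property through the shift of one integration variable
\cite{TV,NPT,JMT}, and the resulting integrands have the product shape of Lukyanov's traces.
Nakayashiki and Takeyama \cite{NT} computed the kinematic residue of such integrals for the
$SU(2)$ Thirring model, going through the components and the pinchings case by case. A pinching
between neighbouring rapidities was also evaluated by Jimbo and Miwa \cite{JM} for the XXZ
chain. The idea that the two terms of the kinematic equation are cyclic images of each other
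comes from the trace constructions \cite{Pak,Luk1}. In the $SU(N)$ and $O(N)$ models,
Babujian, Foerster and Karowski \cite{BFK1,BFK2} likewise split the residue in two, and shorten
the calculation with a highest weight property. That property is not available for a generic
twist.

The aim of this work is to obtain the whole theorem from one residue calculation. The main
step is Lemma \ref{lem:split}. It splits the singular part of the integral into two partial
residues, each of which satisfies the $\mathsf S$-matrix symmetry equation by itself. In each
of them the two colliding rapidities can therefore be taken adjacent, and then they decouple
from the integrand. We use no transfer matrix and no highest weight property, and there are no
unwanted terms to be removed by moving contours. The only relation needed among the entries
of the monodromy matrix is that the creation operators commute.

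The calculation also shows that the statement printed in \cite{KS} needs one correction. At
zero charge, the recursion imposed there on $p$ allows an arbitrary additive term $\varphi$,
which is discarded by means of a vanishing lemma \cite[Lemma E.2]{KS}. That lemma concerns the
untwisted integral, and it fails for the twisted one. Under the hypotheses of \cite{KS} we
compute the contribution of $\varphi$ exactly. For $\gamma\notin\mathbb Z$ we prove that the
kinematic equation holds if and only if $\varphi=0$. The $p$-functions that \cite{KS} attaches
to the exponentials of the field have $\varphi=0$, so they are not affected.

Section \ref{sec:eq} states the bootstrap equations. Section \ref{sec:main} introduces the
integrals and states the theorem. Section \ref{sec:exp} shows that the correction is
necessary. Appendix \ref{app:special} collects the scalar identities, Appendix \ref{app:proof}
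proves the four equations, and Appendix \ref{app:vanish} proves the vanishing lemma.

\section{The bootstrap equations for the Sine-Gordon model}\label{sec:eq}

\subsection{The soliton/antisoliton $\mathsf S$-matrix}

Fix a coupling constant $\xi>0$ with $\nu=\pi/\xi\notin\mathbb N$, and set
\[
s(\theta)=\sinh(\nu\theta),\qquad
\tb(\theta)=\frac{s(\theta)}{s(\ii\pi-\theta)},\qquad
\tc(\theta)=\frac{s(\ii\pi)}{s(\ii\pi-\theta)} .
\]
Let $|\pm\rangle$ be the canonical basis of $\mathbb C^2$. The $\mathsf S$-matrix \cite{Zam}
is $\mathsf S(\theta)=a(\theta)\tS(\theta)$, where
\begin{equation}\label{eq:S}
\tS(\theta)=\begin{pmatrix}1&0&0&0\\0&\tb(\theta)&\tc(\theta)&0\\
0&\tc(\theta)&\tb(\theta)&0\\0&0&0&1\end{pmatrix},\qquad
a(\theta)=\frac{F(\theta)}{F(-\theta)} .
\end{equation}
Here $F$ is the minimal form factor \cite{KW}, that is, the meromorphic continuation of
\begin{equation}\label{eq:F}
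F(\theta)=-\ii\sinh\frac\theta2\,
\exp\Big\{-\int_0^\infty\! h(t)\,
\frac{\sinh^2\frac{(\pi+\ii\theta)t}{2}}{\cosh\frac{\pi t}{2}}\,\dd t\Big\},\qquad
h(t)=\frac{\sinh\frac{(\pi-\xi)t}{2}}{t\,\sinh\frac{\xi t}{2}\,\sinh\pi t}.
\end{equation}
Thus $F(2\ii\pi-\theta)=F(\theta)$, $F(\ii\pi)=1$ and $a(0)=-1$. The six-vertex matrix $\tS$
satisfies the Yang-Baxter equation
\begin{equation}\label{eq:YB}
\tS_{12}(x-y)\,\tS_{13}(x-z)\,\tS_{23}(y-z)=\tS_{23}(y-z)\,\tS_{13}(x-z)\,\tS_{12}(x-y).
\end{equation}

\subsection{The twisted equations}

Fix a charge $q\in\mathbb Z$, a spin $\varsigma$, a locality index $\omega$ and a twist
$\gamma\in\mathbb C$. Put
\[
\mathsf E=\ee^{2\ii\pi\omega+\ii\pi\gamma\sigma^z},\qquad
\mathsf K=\langle+-|+\langle-+| .
\]
A form factor $\mathcal F_{1\dots n}(\bb)$ is a meromorphic function of
$\bb=(\beta_1,\dots,\beta_n)$ whose values are linear forms on $(\mathbb C^2)^{\otimes n}$. The
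subscripts list the copies of $\mathbb C^2$ on which the successive slots act. Components are
written $\mathcal F^{\ep}$, with $\ep\in\{\pm\}^n$. Let $\bb'=(\beta_2,\dots,\beta_{n-1})$ and
\[
\mathsf M(\beta)=\mathsf S_{2\,n}(\beta_2-\beta)\cdots\mathsf S_{n-1\,n}(\beta_{n-1}-\beta).
\]
The bootstrap equations are
\begin{itemize}
\item[i)] $\mathcal F_{\dots j\,j+1\dots}(\dots,\beta_j,\beta_{j+1},\dots)
=\mathcal F_{\dots j+1\,j\dots}(\dots,\beta_{j+1},\beta_j,\dots)\,
\mathsf S_{j\,j+1}(\beta_j-\beta_{j+1})$;
\item[ii)] $\mathcal F_{1\dots n}(\beta_1+2\ii\pi,\beta_2,\dots,\beta_n)
=\mathcal F_{2\dots n1}(\beta_2,\dots,\beta_n,\beta_1)\,\mathsf E_1$;
\item[iii)] $\mathcal F(\beta_1+\theta,\dots,\beta_n+\theta)
=\ee^{(\varsigma+\gamma q/2)\theta}\,\mathcal F(\bb)$;
\item[iv)] $-\ii\Res_{\alpha=\beta}\mathcal F_{1\dots n}(\alpha+\ii\pi,\bb',\beta)
=\mathsf K_{1n}\,\mathcal F_{2\dots n-1}(\bb')\,\{\mathsf M(\beta)-\mathsf E_1\}$.
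\end{itemize}
The alternative forms of ii) and iv) listed in \cite{KS} follow from these by i).

\section{Main result: Bethe Ansatz solutions of the equations}\label{sec:main}

\subsection{The off-shell Bethe vectors}

Let $\tS^{(\gamma)}_{j0}(\theta)=\ee^{\gamma\theta\sigma_j^z/2}\,\tS_{j0}(\theta)\,
\ee^{-\gamma\theta\sigma_j^z/2}$, and write the monodromy matrix in the auxiliary space $0$ as
\[
\mathsf T^{(\gamma)}(u)=\tS^{(\gamma)}_{10}(\beta_1-u)\cdots\tS^{(\gamma)}_{n0}(\beta_n-u)
=\begin{pmatrix}\mathsf A^{(\gamma)}(u)&\mathsf B^{(\gamma)}(u)\\
\mathsf C^{(\gamma)}(u)&\mathsf D^{(\gamma)}(u)\end{pmatrix}.
\]
With $\Omega=\langle+\cdots+|$ and $\bu=(u_1,\dots,u_m)$, set
\[
\mathbb B^{(\gamma)}(\bb;\bu)=\Omega\,\mathsf C^{(\gamma)}(u_1)\cdots\mathsf C^{(\gamma)}(u_m),
\qquad \mathsf O=\ee^{\frac\gamma2\sum_j\beta_j\sigma^z_j}.
\]
We drop the superscript when $\gamma=0$.

\subsection{The auxiliary functions}

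The scalar part of the integrand is
\[
g(\bb;\bu)=\prod_{j<l}F(\beta_j-\beta_l)\prod_{j,a}W(\beta_j-u_a)\prod_{a<b}\tau(u_a-u_b),
\]
where
\begin{equation}\label{eq:W}
W(\theta)=\frac1{F(-\theta)F(\theta+\ii\pi)}=W(-\ii\pi-\theta),\qquad
\tau(\theta)=\frac1{W(\theta)W(-\theta)} .
\end{equation}
The function $W$ is called $a\phi$ in \cite{KS}. We also need
\[
V=\tc\,W,\qquad G=\tau/\tb,\qquad
\NN=F\big(\tfrac{\ii\pi}2\big)^2\,\varpi\big(\ii\tfrac{\xi-\pi}2\big)^2,\qquad
\varkappa=\frac{2\ii\xi\,\ee^{\ii\pi\gamma/2}}{\NN^2},
\]
with $\varpi$ the quantum dilogarithm of Appendix \ref{app:special}.

\subsection{The integration curve and the $p$-functions}

Let $\Lambda=\{k\xi+2\pi\ell:\ k,\ell\in\mathbb Z_{\ge0}\}$, counted with multiplicity. The
assumption on $\xi$ says that $\pi\notin\Lambda$. For generic $\bb$, the curve $\CC$ runs from
$-\infty$ to $+\infty$, above all the points $\beta_j-\ii\Lambda$ and below all the points
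$\beta_j-\ii\pi+\ii\Lambda$. The definition in \cite{KS} also fixes the side of some further
points. By Lemma \ref{lem:prod} these are not poles of the integrand, so the two definitions
give the same integral.

A family of functions $p(\bb;\bu)$, indexed by $n,m\ge0$ with $n-2m=q$, solves the
$p$-function problem if
\begin{itemize}
\item[a)] $p$ is symmetric in $\bb$ and in $\bu$;
\item[b)] $p$ is a Laurent polynomial in the $\ee^{u_a}$;
\item[c)] translating all variables by $\theta$ multiplies $p$ by $\ee^{\varsigma\theta}$;
\item[d)] translating one $\beta_j$ by $2\ii\pi$ multiplies $p$ by $\ee^{2\ii\pi\omega}$;
\item[e)] for $n\ge2$, $m\ge1$ and $\bu'=(u_1,\dots,u_{m-1})$, there are symmetric functions
$\varphi,\varphi^-$ such that
\begin{align*}
p(z+\ii\pi,\bb',z;\bu',z)&=\frac{\ii}{m\varkappa}\,p(\bb';\bu')+\delta_{q,0}\,\varphi(\bb'),\\
p(z,\bb',z-\ii\pi;\bu',z)&=\frac{\ii\,\ee^{2\ii\pi\omega}}{m\varkappa}\,p(\bb';\bu')
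+\delta_{q,0}\,\varphi^-(\bb').
\end{align*}
\end{itemize}
It is understood that the coefficients of $p$ are meromorphic in $\bb$, and regular at generic
points of $\beta_1-\beta_n=\ii\pi$ so that e) makes sense. By a), b) and d), the second line
of e) follows from the first, with $\varphi^-=\ee^{2\ii\pi\omega}\varphi$. We shall not use it.

\subsection{The family of solutions}

Define
\begin{equation}\label{eq:Psi}
\Psi[p](\bb)=\int_{\CC^m}\dd^mu\;I(\bb;\bu),\qquad
I(\bb;\bu)=(g\,p)(\bb;\bu)\;\mathbb B^{(\gamma)}(\bb;\bu)\,\mathsf O ,
\end{equation}
and put $\Psi=0$ when $m<0$.

Conditions a)--e) do not bound the degree of $p$, so we must say what \eqref{eq:Psi} means. By
Lemmas \ref{lem:scalar} and \ref{lem:prod}, $I$ is a finite sum of products
$\prod_a\ee^{-\gamma u_a}f_a(u_a)$, where each $f_a$ has an asymptotic expansion in terms
$u^k\ee^{\mu u}$ at both ends of $\CC$. If $p$ has degree at most $d$ in each $\ee^{\pm u_a}$,
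these products are integrable for
\[
|\Re\gamma|+d<(1+\nu)(1+q/2)+\nu .
\]
In general, the integral over the end at $\pm\infty$ converges when $\pm\Re\gamma$ is large.
Integrating the expansion term by term continues it meromorphically in $\gamma$. We take this
as the definition, and assume that $\gamma$ is not a pole of the functions $\Psi$ that occur.
It returns the ordinary integral whenever that converges absolutely, since by Fubini's theorem
an integrable finite sum of products can be written with integrable factors.

The proof uses only linearity, translations of the $u_a$ and Cauchy's theorem. These survive
the continuation for generic $\gamma$. The identities obtained, for a fixed $p$ obeying
a)--d), then extend to every $\gamma$ at which their terms are regular. Condition e) is applied
only afterwards. We therefore make no further distinction between the two cases.

\begin{theorem}\label{thm}
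Let $p$ solve the $p$-function problem. Then $\Psi[p]$ is meromorphic and satisfies
{\rm i), ii), iii)}. At $\alpha=\beta$ the function $\Psi[p](\alpha+\ii\pi,\bb',\beta)$ has at
most a simple pole, and
\begin{equation}\label{eq:res}
-\ii\Res_{\alpha=\beta}\Psi_{1\dots n}[p](\alpha+\ii\pi,\bb',\beta)
=\mathsf K_{1n}\big\{\Psi[p]-\ii m\varkappa\,\delta_{q,0}\,\varphi\,\Psi[1]\big\}_{2\dots n-1}(\bb')
\,\{\mathsf M(\beta)-\mathsf E_1\}.
\end{equation}
The term in $\varphi$ vanishes, so that {\rm iv)} holds, in each of the following cases:
\begin{itemize}
\item $q\ne0$;
\item $q=0$ and $\varphi=0$;
\item $q=0$ and $\gamma=0$, with $\varphi$ arbitrary, provided that $n\ge4$ or
$\omega\in\mathbb Z$.
\end{itemize}
\end{theorem}

Equations i), ii), iii) and \eqref{eq:res} are proved in Appendices \ref{app:i}, \ref{app:ii},
\ref{app:iii} and \ref{app:iv}. The first two cases are then immediate. The third follows from
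Lemma \ref{lem:vanish} when $n\ge4$, and from $\mathsf M=\mathsf E=1$ when $n=2$.

\section{The exponential of the field and the term $\varphi$}\label{sec:exp}

In \cite{KS}, equation iv) is asserted for every $\varphi$. This is too much. Take
$q=\omega=\varsigma=0$, with $p=1$ for $n=0$ and $p=0$ for $n\ge2$. Conditions a)--e) hold,
with $\varphi=-\ii/\varkappa$ at $n=2$. The left side of iv) is then zero at $n=2$, while the
right side is $\mathsf K_{12}(1-\ee^{\ii\pi\gamma\sigma^z_1})$.

The same obstruction appears at every $n$. The reason is that $\Psi[1]$ is, up to a constant,
the form factor proposed in \cite{KS} for the exponential of the field.

\begin{prop}
Let $q=0$ and $\gamma\notin\mathbb Z$. Then $\Psi[1]\not\equiv0$ for every even $n$. For a
solution $p$ of {\rm a)--e)}, equation {\rm iv)} holds at a given $n$ if and only if the
corresponding $\varphi$ is zero.
\end{prop}

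\begin{proof}
Fix generic $\bb'$. We claim that if a form $v$ satisfies
$\mathsf K_{1n}v_{2\dots n-1}\{\mathsf M(\beta)-\mathsf E_1\}=0$ for all $\beta$, then $v=0$.
For $n=2$ this holds because $\mathsf E\ne1$. For $n\ge4$ take $\beta=\beta_2$. Since
$-\mathsf S(0)$ is the permutation operator, the term with $\mathsf M$ contains the factor
$\mathsf K_{12}$, so its components with $\ep_1=\ep_2$ vanish. The component
$(\ep_2,\ep_2,\ep_3,\dots,\ep_{n-1},-\ep_2)$ of the term with $\mathsf E_1$ is a non-zero
multiple of $v^{\ep_2\dots\ep_{n-1}}$. This proves the claim.

The constants $p=(\ii/\varkappa)^m/m!$ solve a)--e) with $\varphi=0$, and $\Psi[1]=1$ at
$n=0$. By \eqref{eq:res}, the claim and induction, $\Psi[1]\not\equiv0$ for all even $n$.
Applying the claim to $v=\varphi\,\Psi[1]$ in \eqref{eq:res} gives the last statement.
\end{proof}

\section{Conclusion}

Once the integrand is in product form, the twisted bootstrap equations follow from the
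Yang-Baxter equation and the two scalar rules of Lemma \ref{lem:rules}. The twist enters only
through an exponential factor, and the coupling is restricted only through
$\pi\notin\Lambda$. Formula \eqref{eq:res} holds under the original hypotheses and decides in
every case whether the kinematic equation is satisfied.

\appendix

\section{Special functions}\label{app:special}

\subsection{The quantum dilogarithm}

The quantum dilogarithm with periods $2\pi$ and $\xi$ is the double sine function
$\varpi(\lambda)=S_2(\pi+\frac\xi2+\ii\lambda\,|\,2\pi,\xi)$. We use the following standard
facts \cite{JM,Rui}. For $|\Re y|<\pi+\xi/2$,
\begin{equation}\label{eq:dilog}
\ln\varpi(\ii y)=-\int_0^\infty\frac{\dd t}{2t}
\Big\{\frac{\sinh yt}{\sinh\frac{\xi t}2\,\sinh\pi t}-\frac{2y}{\pi\xi t}\Big\}.
\end{equation}
The function $\varpi$ is meromorphic, with zeros at $\ii(\pi+\frac\xi2+\Lambda)$ and poles at
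the opposite points. It satisfies
\begin{equation}\label{eq:shift}
\varpi(\lambda)\varpi(-\lambda)=1,\qquad
\frac{\varpi(\lambda+\ii\pi)}{\varpi(\lambda-\ii\pi)}=2\cosh\nu\lambda,\qquad
\frac{\varpi(\lambda+\ii\xi/2)}{\varpi(\lambda-\ii\xi/2)}=2\cosh\frac\lambda2 .
\end{equation}
As $\Re\lambda\to\pm\infty$ in a horizontal strip,
$\ln\varpi(\lambda)\pm\ii\lambda^2/(4\xi)$ is a constant plus an asymptotic series in terms
$\lambda^k\ee^{\mp\mu\lambda}$ with $\mu>0$. The series comes from the poles in $t$ of the
integrand in \eqref{eq:dilog}.

\subsection{The functions $W$, $V$ and $G$}

The following identities are well known \cite{BFKZ,BK}. We derive them in order to fix the
constants.

\begin{lemma}\label{lem:scalar}
One has
\begin{gather}
W(\theta-2\ii\pi)=\tb(\theta)W(\theta),\qquad
\cosh\tfrac{\theta-\ii\xi}2\;W(\theta-\ii\xi)=\ii\sinh\tfrac\theta2\;W(\theta),\label{eq:Wshift}\\
\tau(\theta)=\NN^2\sinh\theta\;s(\theta),\qquad
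G(\theta)=\NN^2\sinh\theta\;s(\ii\pi-\theta)=G(2\ii\pi-\theta).\label{eq:G}
\end{gather}
The poles of $W$ are $\ii\Lambda$ and $-\ii\pi-\ii\Lambda$. Those of $V$ are $\ii\Lambda$ and
$\ii\pi-\ii\Lambda$. As $\Re\theta\to\pm\infty$, $W$ has an expansion in terms
$\theta^k\ee^{\mu\theta}$, with leading term proportional to $\ee^{\mp(1+\nu)\theta/2}$.
\end{lemma}

\begin{proof}
Put $\theta=\ii y-\ii\pi/2$ with $y$ small, and $\eta=(\pi-\xi)/2$. Use \eqref{eq:F} together
with $\sinh^2A+\sinh^2B=\cosh(A+B)\cosh(A-B)-1$, and then \eqref{eq:dilog}. This gives
\[
\frac1{W(\theta)}=F\big(\tfrac{\ii\pi}2\big)^2\cos y\;
\exp\Big\{-\int_0^\infty\! h(t)(\cosh yt-1)\,\dd t\Big\}
=\NN\cos y\;\varpi(\ii\eta+\ii y)\,\varpi(\ii\eta-\ii y).
\]
By \eqref{eq:shift}, raising both arguments by $\ii\xi$ multiplies the product of the two
$\varpi$ by $2\cos y$. This gives the first formula below, and one more shift gives the second:
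\[
W(\theta)=\frac2\NN\,\frac{\varpi(\theta-\ii\xi/2)}{\varpi(\theta+\ii\pi+\ii\xi/2)},\qquad
V(\theta)=\frac{4\ii\,s(\ii\pi)}\NN\,
\frac{\varpi(\theta-2\ii\pi-\ii\xi/2)}{\varpi(\theta+\ii\pi+\ii\xi/2)} .
\]
The poles and the asymptotics are read off from these, and \eqref{eq:Wshift}, \eqref{eq:G}
follow from \eqref{eq:shift}.
\end{proof}

\section{Proof of the form factor equations}\label{app:proof}

\subsection{The product form of the integrand}

Set $P(\bb;\bu)=\ee^{\gamma(\frac12\sum_j\beta_j-\sum_au_a)}\,p(\bb;\bu)$ and
\[
w_k(u)=\prod_{j<k}W(\beta_j-u-2\ii\pi)\cdot V(\beta_k-u)\cdot\prod_{j>k}W(\beta_j-u).
\]
If $\ep$ has its minus signs at the sites $k_1<\dots<k_m$, define
\begin{equation}\label{eq:J}
J^\ep(\bb;\bu)=P(\bb;\bu)\prod_{j<l}F(\beta_j-\beta_l)\prod_{a<b}G(u_a-u_b)\prod_aw_{k_a}(u_a).
\end{equation}
We say that $u_a$ is \emph{attached} to the site $k_a$. If $\ep$ does not have exactly $m$
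minus signs, put $J^\ep=0$.

\begin{lemma}\label{lem:prod}
One has $I=P\,g\,\mathbb B$ and
$I^\ep(\bb;\bu)=\sum_{\sigma\in\mathfrak S_m}J^\ep(\bb;u_{\sigma(1)},\dots,u_{\sigma(m)})$.
Hence
\begin{equation}\label{eq:PsiJ}
\Psi^\ep[p](\bb)=m!\int_{\CC^m}\dd^mu\;J^\ep(\bb;\bu).
\end{equation}
\end{lemma}

\begin{proof}
Since $\tS_{j0}$ commutes with $\sigma_j^z+\sigma_0^z$, the matrix $\mathsf T^{(\gamma)}(u)$ is
the conjugate of $\mathsf T(u)$ by $\mathsf O\,\ee^{\gamma u\sigma^z_0/2}$. Thus
$\mathsf C^{(\gamma)}(u)=\ee^{-\gamma u}\,\mathsf O\,\mathsf C(u)\,\mathsf O^{-1}$, which gives
$I=Pg\mathbb B$.

By \eqref{eq:YB}, $\mathsf T_0(u)\mathsf T_{0'}(v)\tS_{00'}(u-v)
=\tS_{00'}(u-v)\mathsf T_{0'}(v)\mathsf T_0(u)$. The matrix element between $\langle--|$ and
$|++\rangle$ shows that the $\mathsf C(u)$ commute. So $\mathbb B$ is symmetric in $\bu$.

Let a hat denote objects built on the sites $2,\dots,n$. From \eqref{eq:S},
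\[
\langle+|_1\mathsf C(u)=\tb(\beta_1-u)\,\langle+|_1\hat{\mathsf C}(u)
+\tc(\beta_1-u)\,\langle-|_1\hat{\mathsf A}(u),\qquad
\langle-|_1\mathsf C(u)=\langle-|_1\hat{\mathsf C}(u).
\]
Therefore $\mathbb B=\prod_a\tb(\beta_1-u_a)\cdot
\{\langle+|\otimes\hat{\mathbb B}(\bu)+\langle-|\otimes Y\}$, where
\[
Y=\sum_{k=1}^m\frac{s(\ii\pi)}{s(\beta_1-u_k)}\,
\frac{\hat\Omega\,\hat{\mathsf C}(u_1)\cdots\hat{\mathsf A}(u_k)\cdots\hat{\mathsf C}(u_m)}
{\prod_{a>k}\tb(\beta_1-u_a)} .
\]
Take $\bu$ generic and regard $Y$ as a function of $\beta_1$. It changes sign under
$\beta_1\to\beta_1+\ii\xi$, tends to zero at $\pm\infty$, and has only simple poles, at
$u_k+\ii\xi\mathbb Z$. By Liouville's theorem,
$Y=\sum_kY_k\,s(\ii\pi)/s(\beta_1-u_k)$ with $Y_k$ independent of $\beta_1$. Only the term $k=1$
of the displayed sum is singular at $\beta_1=u_1$, and
$\hat\Omega\hat{\mathsf A}=\hat\Omega$. This determines $Y_1$, and the symmetry in $\bu$
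determines the others:
\[
Y_k=\frac{\hat{\mathbb B}(\bu\setminus u_k)}{\prod_{a\ne k}\tb(u_k-u_a)} .
\]
By induction on $n$, $\mathbb B^\ep$ is the sum over the permutations of $\bu$ of
\[
\prod_a\Big\{\tc(\beta_{k_a}-u_a)\prod_{j<k_a}\tb(\beta_j-u_a)\Big\}
\prod_{a<b}\frac1{\tb(u_a-u_b)} .
\]
Multiply by $Pg$ and use the first identity in \eqref{eq:Wshift}.
\end{proof}

The functions $P$ and $G$ are finite sums of exponentials in $\bu$. So the only poles in $u_a$
are those of $w_k$, where $k=k_a$. By Lemma \ref{lem:scalar}, each rapidity produces a
\emph{descending} series $\beta_r^\downarrow-\ii\Lambda$ and an \emph{ascending} series
$\beta_r^\uparrow+\ii\Lambda$, which start with simple poles at
\begin{equation}\label{eq:tips}
\beta_r^\downarrow=\beta_r-2\ii\pi\,\mathbf 1_{r<k},\qquad
\beta_r^\uparrow=\beta_r+\ii\pi-2\ii\pi\,\mathbf 1_{r\le k}.
\end{equation}
In \eqref{eq:PsiJ}, each $u_a$ may therefore run along any curve that passes above its own
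descending poles and below its own ascending poles. We call such a curve \emph{admissible}.
Locally in $\bb$, an integral along it equals an integral along a fixed horizontal line plus
finitely many residues. Hence $\Psi[p]$ is meromorphic.

It is convenient to read \eqref{eq:J} as a word. Write $\beta_1\cdots\beta_n$ and insert each
$u_a$ just before $\beta_{k_a}$. Then
\begin{equation}\label{eq:word}
J^\ep=P\,\prod_a\tc(\beta_{k_a}-u_a)\prod_{x\text{ left of }y}\pair xy ,
\end{equation}
where the last product runs over all pairs of letters. For rapidities $\beta,\check\beta$ and
integration variables $u,\check u$, the factors are
\begin{align*}
\pair{\beta}{\check\beta}&=F(\beta-\check\beta), & \pair{u}{\check u}&=G(u-\check u),\\
\pair{u}{\beta}&=W(\beta-u), & \pair{\beta}{u}&=W(\beta-u-2\ii\pi)=\tb(\beta-u)\pair u\beta .
\end{align*}

\begin{lemma}\label{lem:rules}
Let $t_z$ be the triple made of the two rapidities $z+\ii\pi$, $z$ and of one integration
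variable equal to $z$. For all letters $x,y$,
\begin{gather}
\pair{x+2\ii\pi}{y}=\pair yx ,\label{eq:R1}\\
\prod_{x\in t_z}\pair xy=\prod_{x\in t_z}\pair yx=1 .\label{eq:R2}
\end{gather}
\end{lemma}

\begin{proof}
For letters of different kinds, \eqref{eq:R1} is clear from the definition. For letters of the
same kind, it is the invariance of $F$ and $G$ under $\theta\to2\ii\pi-\theta$. Now put
$\theta=z-y$. According to the kind of $y$, the first product in \eqref{eq:R2} is
\[
F(\theta+\ii\pi)F(\theta)W(-\theta)\qquad\text{or}\qquad
W(\theta-\ii\pi)\,\tb(\theta)W(\theta)\,G(\theta)=W(-\theta)W(\theta)\tau(\theta).
\]
Both equal $1$ by \eqref{eq:W}. By \eqref{eq:R1}, the second product is the first one for
$t_{z+2\ii\pi}$.
\end{proof}

\subsection{The symmetry equation i)}\label{app:i}

By \eqref{eq:YB}, $\tS_{j\,j+1}(\beta_j-\beta_{j+1})\,\mathsf T_{\dots j\,j+1\dots}
=\mathsf T_{\dots j+1\,j\dots}\,\tS_{j\,j+1}(\beta_j-\beta_{j+1})$. Since
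$\Omega\,\tS_{j\,j+1}=\Omega$, the covector $\mathbb B$ satisfies i) with $\tS$ in place of
$\mathsf S$. The factor $F(\beta_j-\beta_{j+1})$ in $g$ supplies the missing
$a(\beta_j-\beta_{j+1})$. All other factors and the curve $\CC$ are symmetric. Hence the
integrand $I$ satisfies i), and so does $\Psi[p]$. \qed

\subsection{The monodromy equation ii)}\label{app:ii}

The word begins with $\beta_1$ if $\ep_1=+$, and with $u_1\beta_1$ if $\ep_1=-$. By
\eqref{eq:R1}, raising these letters by $2\ii\pi$ amounts to moving them to the end of the
word. The factors $\tc$ do not change. By b) and d), $P$ is multiplied by
$\ee^{2\ii\pi\omega+\ii\pi\gamma\ep_1}$. Thus
\begin{equation}\label{eq:rot}
J^{\ep}(\beta_1+2\ii\pi,\beta_2,\dots,\beta_n;\bu)
=\ee^{2\ii\pi\omega+\ii\pi\gamma\ep_1}\,
J^{\ep_2\dots\ep_n\ep_1}(\beta_2,\dots,\beta_n,\beta_1;\bu^*),
\end{equation}
where $\bu^*=\bu$ if $\ep_1=+$, and $\bu^*=(u_2,\dots,u_m,u_1-2\ii\pi)$ if $\ep_1=-$. By
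\eqref{eq:tips}, this change of variables maps descending poles to descending poles and
ascending poles to ascending poles. So it preserves admissible curves, and integrating
\eqref{eq:rot} gives ii). \qed

\subsection{The Lorentz equation iii)}\label{app:iii}

Translate all the $\beta_j$, all the $u_a$ and the curve $\CC$ by $\theta$. In \eqref{eq:J}
only $P$ changes, and by c) it is multiplied by $\ee^{(\varsigma+\gamma q/2)\theta}$. \qed

\subsection{The kinematic pole equation iv)}\label{app:iv}

\subsubsection{The pinchings}

Let $j<l$ and let $\beta_j-\beta_l\to\ii\pi$. One of these two rapidities stays fixed and is
called $\beta$. The remaining $n-2$ rapidities are generic. For a variable attached to the site
$k$, \eqref{eq:tips} gives in the limit
\[
\beta_r^\downarrow-\beta_r^\uparrow=\pm\ii\pi,\qquad
\beta_j^\downarrow-\beta_l^\uparrow=-2\ii\pi\,\mathbf 1_{j<k<l},\qquad
\beta_l^\downarrow-\beta_j^\uparrow=-2\ii\pi\,(\mathbf 1_{k<j}+\mathbf 1_{k>l}).
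\]
A descending series meets an ascending one only if the corresponding difference lies in
$\ii\Lambda$. Here this forces it to be zero. So only the starting poles collide, and the curve
is pinched
\begin{equation}\label{eq:pinch}
\text{at }\beta_l+\ii\pi\ \text{ if }k\le j,\qquad
\text{at }\beta_l\ \text{ if }j\le k\le l,\qquad
\text{at }\beta_l-\ii\pi\ \text{ if }k\ge l .
\end{equation}
At each pinching, a moving simple pole meets a fixed simple pole located in
$\beta+\ii\pi\mathbb Z$. Push the curve of $u_a$ across these fixed poles. The new curve
$\CC_a$ is not pinched, and
\[
\int_{\CC}\dd u_a=\int_{\CC_a}\dd u_a+\rho_a .
\]
Here $\rho_a$ is the sum of the residues at the crossed poles, with weight $-2\ii\pi$ for a
descending pole and $2\ii\pi$ for an ascending one. By \eqref{eq:G}, $G$ vanishes on
$\ii\pi\mathbb Z$. So taking such residues in two different variables gives zero, and
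\begin{equation}\label{eq:expand}
\int_{\CC^m}J^\ep=\int_{\CC_1\times\dots\times\CC_m}J^\ep
+\sum_a\int\rho_aJ^\ep\prod_{b\ne a}\dd u_b .
\end{equation}
The first term is regular at $\beta_j-\beta_l=\ii\pi$. Once one residue has been taken, each
remaining $u_b$ may run along either $\CC$ or $\CC_b$, again because $G$ vanishes on
$\ii\pi\mathbb Z$.

\subsubsection{Splitting of the singular part}

For a tuple $\bb$ with a distinguished entry $\beta$, introduce the partial residues
\[
\Psi^\downarrow(\bb)=-2\ii\pi\,m\int_{\CC^{m-1}}\dd^{m-1}u\,\Res_{u_m=\beta}I,\qquad
\Psi^\uparrow(\bb)=2\ii\pi\,m\int_{\CC^{m-1}}\dd^{m-1}u\,\Res_{u_m=\beta-\ii\pi}I .
\]
Since $I$ satisfies i), so do $\Psi^\downarrow$ and $\Psi^\uparrow$, the distinguished entry
being carried along by the permutations. By Lemma \ref{lem:prod}, their components are obtained
from \eqref{eq:PsiJ} by replacing the integration over $u_a$ with the weighted residue and
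summing over $a$. Below, $\simeq$ denotes equality up to terms regular at $\alpha=\beta$.

\begin{lemma}\label{lem:split}
One has
\[
\Psi_{1\dots n}[p](\alpha+\ii\pi,\bb',\beta)\simeq
\Psi^\downarrow_{1n2\dots n-1}(\alpha+\ii\pi,\beta,\bb')\,\mathsf M(\beta)
+\Psi^\uparrow_{2\dots n1}(\bb',\beta,\alpha-\ii\pi)\,\mathsf E_1 .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:expand} with $(j,l)=(1,n)$. By \eqref{eq:pinch}, every variable is pinched at
its descending pole $\beta$. These residues add up to
$\Psi^\downarrow_{1\dots n}(\alpha+\ii\pi,\bb',\beta)$, which is the first term by i).

The remaining residues are at the ascending poles $u_1=\beta+\ii\pi$, if $\ep_1=-$, and
$u_m=\beta-\ii\pi$, if $\ep_n=-$. Apply \eqref{eq:rot} with $\beta_1=\alpha-\ii\pi$. They become
the residues at $\beta-\ii\pi$ in the variables attached to the last two sites of
$(\bb',\beta,\alpha-\ii\pi)$. The other variables have no pole at that point, by
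\eqref{eq:tips} and because $\pi\notin\Lambda$. So these residues add up to the second term.
\end{proof}

\subsubsection{Two adjacent rapidities}

Set $p_z(\bb';\bu')=-\ii m\varkappa\;p(z+\ii\pi,\bb',z;\bu',z)$.

\begin{lemma}\label{lem:local}
One has
\[
\Psi^\downarrow(\alpha+\ii\pi,\beta,\bb')\simeq
\frac{\ii}{\alpha-\beta}\,\mathsf K\otimes\Psi[p_\beta](\bb'),\qquad
\Psi^\uparrow(\bb',\beta,\alpha-\ii\pi)\simeq
\frac{\ii}{\beta-\alpha}\,\Psi[p_{\beta-\ii\pi}](\bb')\otimes\mathsf K .
\]
\end{lemma}

\begin{proof}
One calculation gives both formulae. Call the two adjacent rapidities $x=\beta_j$ and
$y=\beta_{j+1}$. Let $\delta=x-y-\ii\pi$, and let $z$ be the value of $y$ at $\delta=0$. Thus
$(\delta,z)=(\alpha-\beta,\beta)$ in the first formula and
$(\delta,z)=(\beta-\alpha,\beta-\ii\pi)$ in the second. In both, the residue is taken at $z$,
the middle pinching in \eqref{eq:pinch}. Only variables attached to $j$ or $j+1$ have a pole
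there. We integrate the remaining variables along the unpinched curves $\CC_b$, so that we may
set $\delta=0$ under those integrals.

For a variable $u$ attached to $j$ or to $j+1$, the factors of its weight $w_k$ that involve
$x$ and $y$ are
\[
W(u-x+\ii\pi)\,W(y-u)\qquad\text{times}\qquad
\frac{s(\ii\pi)}{s(x-u)}\quad\text{or}\quad\tc(y-u),
\]
respectively. The last factor equals $1$ at the pinching. Near $\theta=0$ one has
$W(\theta)\sim c_0/\theta$, and $c_0^2=-1/(\nu\NN^2)$ by \eqref{eq:W} and \eqref{eq:G}. Hence
$-2\ii\pi\Res_{u=y}$ and $2\ii\pi\Res_{u=x-\ii\pi}$ both give
\[
-\frac{2\ii\pi c_0^2}{\delta}+O(1)=\frac{\varkappa\,\ee^{-\ii\pi\gamma/2}}{\delta}+O(1).
\]
At $\delta=0$ the letters $x,y,u$ form the triple $t_z$. They contribute $F(\ii\pi)=1$, and a
factor $\ee^{\ii\pi\gamma/2}$ from $P$. By \eqref{eq:R2}, they decouple from every letter
standing to their left or to their right. There are three cases.

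\smallskip
If $(\ep_j,\ep_{j+1})=(+,+)$, no variable is attached to the pair, and the component is zero.

\smallskip
If $(\ep_j,\ep_{j+1})=(+,-)$ or $(-,+)$, one variable is attached to the pair. Erasing the
triple leaves the word \eqref{eq:word} for $\bb'$, with admissible curves. Since
$m!=m\,(m-1)!$, the singular part is the corresponding component of
$(\ii/\delta)\,\Psi[p_z](\bb')$.

\smallskip
If $(\ep_j,\ep_{j+1})=(-,-)$, the word contains $u_a\,x\,u_{a+1}\,y$. Either of the two
variables is set to $z$, and we call the other one $u$. If $u=u_a$, it stands to the left of
the triple, and the only trace of the triple is the factor $\tc(z+\ii\pi-u)$. If $u=u_{a+1}$,
move it to the right of $y$. The trace is then $\tc(z-u)/\tb(z-u)$. All other factors are the
same in the two terms, and
\[
\tc(z+\ii\pi-u)=-\frac{s(\ii\pi)}{s(z-u)}=-\frac{\tc(z-u)}{\tb(z-u)} .
\]
So the two integrands are opposite. The two curves $\CC_a$ and $\CC_{a+1}$ also separate their
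poles in the same way. This is clear for the poles due to $\bb'$. For both curves, the pole
$z+\ii k\xi$ belongs to the ascending series $x-\ii\pi+\ii\Lambda$ if $k>0$, belongs to the
descending series $y-\ii\Lambda$ if $k<0$, and lies on the side of the moving pole if $k=0$.
Hence the two singular terms cancel.
\end{proof}

Lemmas \ref{lem:split} and \ref{lem:local} show that the pole is at most simple, and that for
any $p$ obeying a)--d),
\[
-\ii\Res_{\alpha=\beta}\Psi_{1\dots n}[p](\alpha+\ii\pi,\bb',\beta)
=\mathsf K_{1n}\Big\{\Psi_{2\dots n-1}[p_\beta](\bb')\,\mathsf M(\beta)
-\Psi_{2\dots n-1}[p_{\beta-\ii\pi}](\bb')\,\mathsf E_1\Big\}.
\]
Condition e) says that $p_z=p-\ii m\varkappa\,\delta_{q,0}\,\varphi$ for every $z$. This gives
\eqref{eq:res}. \qed

\section{The vanishing lemma}\label{app:vanish}

This lemma is needed only when $\gamma=q=0$ and $\varphi\neq0$. The statement and the idea of
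the proof are those of \cite[Lemma 2]{BK}.

\begin{lemma}\label{lem:vanish}
If $\gamma=0$ and $n=2m\ge2$, then $\Psi[1]=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:G}, the integrand contains the factor $\prod_{a<b}\sinh(u_a-u_b)$. This is
proportional to $\det[f_k(u_a)]$ for any basis $f_1,\dots,f_m$ of the span of
$\ee^{(m-1)u},\ee^{(m-3)u},\dots,\ee^{(1-m)u}$. Expanding into exponentials shows that
\[
f_1(u)=\prod_{j=1}^{2m}\cosh\frac{\beta_j-u}2-\prod_{j=1}^{2m}\sinh\frac{\beta_j-u}2
\]
lies in this span. It is non-zero for generic $\bb$, so we may take it as the first basis
element. Expand the determinant. In each term, integrate first over the variable $u$ that
carries $f_1$, and call the other variables $\bu'$. It suffices to show that
$\int_\CC f_1Q\,\dd u=0$, where
\[
Q(u)=\mathbb B(\bb;\bu',u)\prod_{a=1}^{m-1}s(u-u_a')\prod_{j=1}^{2m}W(\beta_j-u).
\]

Put $H(u)=Q(u)\prod_j\cosh\frac{\beta_j-u}2$. Under $u\to u+\ii\xi$, the function $\tb$ is
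unchanged while $\tc$ and $s$ change sign. So $\mathbb B$ changes sign, by its explicit form in
the proof of Lemma \ref{lem:prod}. With the second identity in \eqref{eq:Wshift}, this gives
$H(u+\ii\xi)=Q(u)\prod_j\sinh\frac{\beta_j-u}2$. Therefore
\[
\int_\CC f_1Q\,\dd u=\int_\CC H\,\dd u-\int_{\CC+\ii\xi}H\,\dd u .
\]
The poles of $Q$ are at most those of $\prod_jV(\beta_j-u)$, and the hyperbolic cosines vanish
on $\beta_j-\ii\pi+2\ii\pi\mathbb Z$. So the poles of $H$ lie in $\beta_j-\ii\Lambda$, below
both curves, or in $\beta_j-\ii\pi+\ii\xi+\ii\Lambda$, above both curves. Finally,
$H=O(\ee^{-\nu|\Re u|})$ by Lemma \ref{lem:scalar}, since $\mathbb B$ is bounded at infinity.
The two integrals are thus equal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFK1} H.~Babujian, A.~Foerster and M.~Karowski, \emph{The nested $SU(N)$ off-shell
Bethe ansatz and exact form factors}, arXiv:hep-th/0611012.

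\bibitem{BFK2} H.~Babujian, A.~Foerster and M.~Karowski, \emph{Exact form factors of the
$O(N)$ $\sigma$-model}, arXiv:1308.1459.

\bibitem{BFKZ} H.~Babujian, A.~Fring, M.~Karowski and A.~Zapletal, \emph{Exact form factors in
integrable quantum field theories: the sine-Gordon model}, Nucl. Phys. B \textbf{538} (1999),
535--586.

\bibitem{BK} H.~Babujian and M.~Karowski, \emph{Exact form factors in integrable quantum field
theories: the sine-Gordon model (II)}, Nucl. Phys. B \textbf{620} (2002), 407--455.

\bibitem{JM} M.~Jimbo and T.~Miwa, \emph{QKZ equation with $|q|=1$ and correlation functions
of the XXZ model in the gapless regime}, arXiv:hep-th/9601135.

\bibitem{JMT} M.~Jimbo, T.~Miwa and Y.~Takeyama, \emph{Counting minimal form factors of the
restricted sine-Gordon model}, arXiv:math-ph/0303059.

\bibitem{KW} M.~Karowski and P.~Weisz, \emph{Exact form factors in (1+1)-dimensional field
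theoretic models with soliton behaviour}, Nucl. Phys. B \textbf{139} (1978), 455--476.

\bibitem{KBI} V.E.~Korepin, N.M.~Bogoliubov and A.G.~Izergin, \emph{Quantum inverse scattering
method and correlation functions}, Cambridge University Press, 1993.

\bibitem{KS} K.K.~Kozlowski and A.~Simon, \emph{Form factors of field exponentials in the 1+1
dimensional Sine-Gordon model}, arXiv:2608.14365.

\bibitem{Luk1} S.~Lukyanov, \emph{Free field representation for massive integrable models},
Comm. Math. Phys. \textbf{167} (1995), 183--226.

\bibitem{Luk2} S.~Lukyanov, \emph{Form-factors of exponential fields in the sine-Gordon
model}, Mod. Phys. Lett. A \textbf{12} (1997), 2543--2550.

\bibitem{NPT} A.~Nakayashiki, S.~Pakuliak and V.~Tarasov, \emph{On solutions of the KZ and qKZ
equations at level zero}, arXiv:q-alg/9712002.

\bibitem{NT} A.~Nakayashiki and Y.~Takeyama, \emph{On form factors of $SU(2)$ invariant
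Thirring model}, arXiv:math-ph/0105040.

\bibitem{Pak} S.~Pakuliak, \emph{Annihilation poles for form factors in XXZ model},
arXiv:hep-th/9307090.

\bibitem{Rui} S.N.M.~Ruijsenaars, \emph{First order analytic difference equations and
integrable quantum systems}, J. Math. Phys. \textbf{38} (1997), 1069--1146.

\bibitem{Smi} F.A.~Smirnov, \emph{Form factors in completely integrable models of quantum
field theory}, Advanced Series in Mathematical Physics, vol.~14, World Scientific, 1992.

\bibitem{TV} V.~Tarasov and A.~Varchenko, \emph{Geometry of $q$-hypergeometric functions,
quantum affine algebras and elliptic quantum groups}, Ast\'erisque \textbf{246} (1997).

\bibitem{Zam} A.B.~Zamolodchikov, \emph{Exact two-particle S-matrix of quantum sine-Gordon
solitons}, Comm. Math. Phys. \textbf{55} (1977), 183--186.

\end{thebibliography}
\end{document}
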